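# All fringe patterns, and the ancestry of a leaf, in ranked tree-child networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the enumeration theorem of Bienvenu, Lambert and Steel for ranked tree-child networks to networks with a marked fringe pattern. We use it to find the joint limit law of all connected fringe pattern counts, whose limit laws were previously known for patterns with at most two events. One integer, the excess, decides whether the limit is Gaussian, compound Poisson or zero. The compound Poisson limits need not be Poisson, which disproves a conjecture of Fuchs, Liu and Yu. We also prove the conjecture of Bienvenu, Lambert and Steel on the ancestry of a leaf, with an explicit limit.

## 1. Introduction

### 1.1 Previous results

Bienvenu, Lambert and Steel [1] introduced ranked tree-child networks (RTCNs). Let $\mathcal R_n$ be the set of RTCNs with $n$ labelled leaves, and let $b(N)$ be the number of branchings of $N$. Their enumeration theorem states that
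$$\sum_{N\in\mathcal R_n}z^{b(N)}=\frac{n!\,(n-1)!}{2^{n-1}}\,z(z+1)\cdots(z+n-2).\tag{1}$$
See [2] for related bijections. For a uniform element of $\mathcal R_n$, they also proved that the number of cherries converges to $\mathrm{Poisson}(1/4)$, and that the number of tridents divided by $n$ converges to $1/7$.

The strongest later results on patterns that I know of are due to Fuchs, Liu and Yu [4]. They proved a central limit theorem for tridents, with variance asymptotic to $24n/637$. They also showed, case by case, that each of the nine patterns with two events has a normal, Poisson or degenerate limit. They conjectured that these are the only possible limit laws for any fringe pattern.

The main conjecture of [1] concerns the lineages ancestral to one leaf. It says that their number, taken when the network has $\lceil t\sqrt n\rceil$ lineages and divided by $\sqrt n$, converges in law to a positive random variable. Tightness and a conditional fluid limit are proved in [1]. Janson [5] analysed a closely related process in random recursive DAGs.

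### 1.2 Definitions

There are two kinds of *events*.

- A *branching* ends one lineage, its input, and starts two, its outputs.
- A *reticulation* has two inputs and three outputs: a *side* output paired with each input, and a *hybrid* output.

A *pattern* $F$ is obtained from $s$ initial lineages, called *entries*, by an ordered sequence of $m$ events in which every entry is used as an input. The $p=s+m$ lineages left at the end are its *leaves*. Isomorphisms are bijections of lineages and events that preserve all this structure, including the order of events. An RTCN is a pattern with one entry (a stem above the root) and labelled leaves.

A set $U$ of events in a network or pattern is *closed* if each output of an event of $U$ is either a leaf or an input of an event of $U$. A closed set induces a pattern. An *occurrence* of $F$ is a closed set inducing a pattern isomorphic to $F$. We write $X_F$ for the number of occurrences. As in [4], occurrences may overlap. All probabilities refer to the uniform law on $\mathcal R_n$.

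The *event graph* is the multigraph on the events with one edge for each lineage that is an output of one event and an input of another. The *descendants* of an event form the smallest closed set containing it. A nonempty pattern is *connected* if its event graph is connected. Its *excess* is then
$$\operatorname{ex}(F)=m-s+1.$$
If the event graph has $I$ edges, counting inputs gives $2m-b(F)=s+I$. Hence
$$\operatorname{ex}(F)=b(F)+(I-m+1).\tag{2}$$
So the excess is the number of branchings plus the number of independent cycles. In particular, it is nonnegative, and $\operatorname{ex}(F)\le \operatorname{ex}(H)$ whenever $F$ occurs in a connected pattern $H$.

Let $d_i\in\{0,1,2\}$ be the number of entries among the inputs of the $i$-th event of $F$. Put
$$s_i=d_1+\dots+d_i,\qquad p_i=s_i+i,\qquad p_0=0.$$
We write $(x)_d$ for the falling factorial and $x^{\overline d}$ for the rising factorial.

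### 1.3 New results

**Theorem 1 (exact enumeration).** Put $g_d(x)=(x)_d\,(x-1)_d\,(x-2+z)_d$. For every pattern $F$, connected or not, and every $n>p$,
$$\sum_{N\in\mathcal R_n}z^{b(N)}X_F(N)=\frac{n!\,(n-1-p)!\;z^{\overline{n-1-p}}}{2^{n-1}}\cdot\frac{2^mz^{b(F)}}{|\mathrm{Aut}\,F|}\sum_{1\le k_1<\dots<k_m<n}\ \prod_{i=1}^m g_{d_i}(k_i-p_{i-1}).$$
Consequently,
$$\mathbb E X_F=\lambda(F)\,n^{s-m}\bigl(1+O(1/n)\bigr),\qquad \lambda(F)=\frac{2^m}{|\mathrm{Aut}\,F|\,\prod_{i=1}^m(3s_i+i)}.\tag{3}$$

The empty pattern gives (1).

**Theorem 2 (all limit laws).** Let $F_1,\dots,F_q$ be pairwise non-isomorphic connected patterns of excess $0$. Let $G_1,\dots,G_r$ be connected patterns of excess $1$.

**(a)** The covariance matrix of $(X_{F_i})_i$ is $n\Sigma+O(1)$, where $\Sigma$ is rational and positive definite, and
$$n^{-1/2}\bigl(X_{F_i}-\lambda(F_i)n\bigr)_i\xrightarrow{d}\mathcal N(0,\Sigma).$$

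**(b)** There is a finitely supported measure $\nu$ on $\mathbb Z_{\ge0}^r\setminus\{0\}$ such that
$$(X_{G_i})_i\xrightarrow{d}\sum_y y\,P_y,$$
where the $P_y$ are independent $\mathrm{Poisson}(\nu(y))$ variables. The convergences in (a) and (b) hold jointly and with all moments, and the two limits are independent.

**(c)** For one connected pattern $G$ of excess $1$, the limit of $X_G$ has probability generating function
$$\exp\Bigl(\sum_{j\ge1}\beta_j(u-1)^j\Bigr),\qquad \beta_j=\sum_H c_j(G,H)\,\lambda(H).$$
Here $H$ ranges over the isomorphism classes of connected patterns of excess $1$, and $c_j(G,H)$ is the number of $j$-element sets of occurrences of $G$ in $H$ whose union is $H$. Both sums are finite. The limit is Poisson if and only if no connected pattern of excess $1$ contains two occurrences of $G$.

**(d)** If $F$ is connected and $\operatorname{ex}(F)\ge2$, then $\mathbb P(X_F>0)=\Theta(n^{1-\operatorname{ex}(F)})$.

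If the order of events inside a pattern is ignored, its count is the sum of $X_F$ over its non-isomorphic rankings $F$. These all have the same excess. The same trichotomy therefore holds for unranked patterns, including positivity of the variance.

**Corollary 3 (the conjecture of [4] is false).** Let $G_*$ be the following pattern. Two entries reticulate, their hybrid reticulates with a third entry, and the new hybrid branches. Then
$$X_{G_*}\xrightarrow{d}P_1+2P_2,$$
where $P_1$ and $P_2$ are independent Poisson variables with means $43/21560$ and $1/11760$.

The pattern $G_*$ has only one ranking, so it is a counterexample under either convention. By [4], no connected counterexample has fewer events.

For the last result, fix $j\ge1$. At the stage when the network has $k$ lineages, let $A_k$ be the number of them that are ancestral to at least one of the leaves $1,\dots,j$. Delete consecutive repetitions from $A_n,A_{n-1},\dots,A_1$ to get the embedded process $\tilde A_0,\dots,\tilde A_{J_n}$.

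**Theorem 4 (ancestry).** There are random variables $W_n\xrightarrow{d}W\sim\mathrm{Gamma}(j,1)$ such that
$$\max_{1\le k\le n}\Bigl|A_k-\frac{k\,nW_n}{k^2+nW_n}\Bigr|=o_{\mathbb P}(\sqrt n).\tag{4}$$
Moreover,
$$\frac{J_n}{\sqrt n}\xrightarrow{d}\frac{3\pi}8\sqrt W,\qquad \sup_{0\le u\le1}\Bigl|\frac{\tilde A_{\lfloor uJ_n\rfloor}}{J_n}-\psi(u)\Bigr|\xrightarrow{\mathbb P}0,$$
where the deterministic function $\psi$ is defined by
$$\psi\Bigl(\frac{12\theta+\sin4\theta}{6\pi}\Bigr)=\frac{4\sin2\theta}{3\pi},\qquad 0\le\theta\le\frac\pi2.$$

Taking $j=1$ gives $A_{\lceil t\sqrt n\rceil}/\sqrt n\xrightarrow{d}tW/(t^2+W)$ with $W\sim\mathrm{Exp}(1)$, for every $t>0$. This proves the main conjecture of [1]. The function $\psi$ gives the limiting shape of the embedded process, which was studied there by simulation.

## 2. Proof of Theorem 1

We use the forward construction of [1, §2.2]. Start with one lineage. When there are $k$ lineages, choose one of the $k^2$ ordered pairs of them. If the two coordinates agree, that lineage branches. Otherwise the two lineages reticulate.

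By [1], the sum over $\mathcal R_n$ of any function that ignores leaf labels equals $n!\,2^{1-n}$ times its sum over all sequences of $n-1$ such choices.

An *embedding* of $F$ is an isomorphism onto an occurrence. The number of embeddings is $Z_F=|\mathrm{Aut}\,F|\,X_F$. Let $\Phi_k(F)$ be the sum of $z^{b(N)}Z_F(N)$ over the sequences of choices that produce $k$ lineages. Then
$$\Phi_k(\varnothing)=w(k-1),\qquad\text{where } w(a)=a!\,z^{\overline a}.$$

Suppose $m\ge1$, and let $F^-$ be the pattern formed by the first $m-1$ events of $F$. Let $\epsilon=1$ if the last event of $F$ is a branching, and $\epsilon=0$ otherwise. For $k\ge p$,
$$\Phi_{k+1}(F)=(k-p)(k-p-1+z)\,\Phi_k(F)+2z^\epsilon\,(k-p_{m-1})_{d_m}\,\Phi_k(F^-).\tag{5}$$
Special cases with $z=1$ appear in [1, 4].

To prove (5), first consider embeddings that avoid the newest event. These are the embeddings in the previous network none of whose $p$ leaves is chosen. They give the first term.

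Every other embedding sends the last event of $F$ to the newest event. It restricts to an embedding of $F^-$ in the previous network. The $d_m$ remaining entries are sent injectively to the other $k-p_{m-1}$ leaves of that network. These data determine the inputs of the newest event. For a reticulation, two ordered pairs produce these inputs, and the images of the outputs are forced. For a branching, there is one pair and there are two ways to map the outputs. This gives the second term.

For $k>p$, put $Q_k(F)=\Phi_k(F)/w(k-1-p)$. With $x=k-p_{m-1}$ and $k\ge p$, we have
$$\frac{w(k-1-p_{m-1})}{w(k-p)}=(x-1)_{d_m}(x-2+z)_{d_m}.$$
Divide (5) by $w(k-p)$ and sum over $k$. Since the first term vanishes at $k=p$, we get
$$Q_n(F)=2z^\epsilon\sum_{k=p}^{n-1}g_{d_m}(k-p_{m-1})\,Q_k(F^-).$$

Iterating gives the formula of Theorem 1 with the extra restrictions $k_i\ge p_i$. These restrictions can be dropped. Indeed, if $i$ is the first index with $k_i<p_i$, then $x=k_i-p_{i-1}$ satisfies $1\le x\le d_i$, so $(x-1)_{d_i}=0$.

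From now on $z=1$. Dividing by (1) gives
$$\mathbb E Z_F=\frac{2^m}{\bigl((n-1)_p\bigr)^2}\sum_{1\le k_1<\dots<k_m<n}\ \prod_{i=1}^m g_{d_i}(k_i-p_{i-1}).\tag{6}$$
The polynomial $g_d$ is monic of degree $3d$. Summing successively over $k_1,k_2,\dots$ shows that the sum in (6) is a polynomial in $n$ with leading term $n^{3s+m}/\prod_i(3s_i+i)$. This proves (3). ∎

We will use two further consequences of (6). For $n>p$, the mean $\mathbb EZ_F$ is a rational function of $n$ over $\mathbb Q$. It also depends on $F$ only through the sequence $(d_i)$.

## 3. Cumulants

Let $f$ be a function on the subsets of a finite set, with $f(\varnothing)=1$. Its *connected part* $f^c$ is defined uniquely by
$$f(S)=\sum_{\pi}\prod_{B\in\pi}f^c(B),$$
where $\pi$ ranges over the partitions of $S$. Joint cumulants $\kappa$ are the connected parts of joint moments.

Fix connected patterns $H_1,\dots,H_q$. For $S\subseteq[q]$, let $\mu(S)$ be the expected number of tuples $(U_i)_{i\in S}$ of pairwise disjoint occurrences of the respective $H_i$. We write $\mu^c(H_1,\dots,H_q)$ for $\mu^c([q])$.

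Disjoint closed sets share no lineage, so no edge of the event graph joins them. Hence
$$\mu(S)\prod_{i\in S}|\mathrm{Aut}\,H_i|=\sum_G\mathbb EZ_G.\tag{7}$$
The sum has one term for each interleaving of the event orders of the $H_i$, $i\in S$, and $G$ is their disjoint union with that order.

**Lemma 5.** For large $n$, the quantity $\mu^c(H_1,\dots,H_q)$ is a rational function of $n$ over $\mathbb Q$, and
$$\mu^c(H_1,\dots,H_q)=O\bigl(n^{1-\sum_i\operatorname{ex}(H_i)}\bigr).$$

The proof is a connected-graph expansion of the classical Mayer type. See [3] for related cumulant estimates.

*Proof.* Rationality follows from (6) and (7).

Put $L=n-1$. Give each event $e$ of each $H_i$ an independent uniform time $K_e\in[L]$. Let $d_e$ be the number of entries among the inputs of $e$, and put
$$a_{e,j}=\sum_{f\in H_j}(d_f+1)\,\mathbf 1\{K_f<K_e\}.$$
Let $\delta_{ij}$ be the indicator that some event of $H_i$ and some event of $H_j$ have the same time. For $T\subseteq[q]\setminus\{i\}$, define
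$$\begin{aligned}R_i(T)={}&\mathbf 1\{K\text{ is strictly increasing on }H_i\}\prod_{e\in H_i}L^{-3d_e}g_{d_e}\Bigl(K_e-a_{e,i}-\sum_{j\in T}a_{e,j}\Bigr)\\&\times\prod_{a=0}^{p(H_i)-1}\Bigl(1-\frac aL-\frac1L\sum_{j\in T,\ j<i}p(H_j)\Bigr)^{-2}.\end{aligned}$$
Then (6) and (7) say precisely that
$$\mu(S)=\rho(S)\prod_{i\in S}\frac{2^{m(H_i)}L^{1-\operatorname{ex}(H_i)}}{|\mathrm{Aut}\,H_i|},$$
where
$$\rho(S)=\mathbb E\Bigl[\prod_{\{i,j\}\subseteq S}(1-\delta_{ij})\prod_{i\in S}R_i(S\setminus\{i\})\Bigr].$$
It therefore suffices to prove $\rho^c([q])=O(L^{1-q})$.

We can write $R_i(T)=\Psi_i\bigl(L^{-1}\sum_{j\in T}v_{ij}\bigr)$, where
$$v_{ij}=\bigl((a_{e,j})_{e\in H_i},\ p(H_j)\mathbf 1\{j<i\}\bigr).$$
The vectors $v_{ij}$ are bounded. The function $\Psi_i$ depends only on $L$ and on the times of $H_i$. It is a product of an indicator, affine functions with bounded coefficients, and functions of the form $(1-a/L-y)^{-2}$. So its derivatives of any fixed order are bounded near $0$, uniformly in the times and in large $L$.

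It follows that the iterated difference
$$\Delta_i(J)=\sum_{T\subseteq J}(-1)^{|J\setminus T|}R_i(T)$$
is uniformly $O(L^{-|J|})$. It depends only on the times of $H_i$ and of the $H_j$ with $j\in J$. Also $R_i(T)=\sum_{J\subseteq T}\Delta_i(J)$. Expanding both products in $\rho$ gives
$$\rho(S)=\sum_{D,\,(J_i)}\mathbb E\Bigl[\prod_{\{i,j\}\in D}(-\delta_{ij})\prod_{i\in S}\Delta_i(J_i)\Bigr],$$
where $D$ is a set of pairs in $S$ and $J_i\subseteq S\setminus\{i\}$.

To each term associate the graph on $S$ whose edges are the pairs in $D$ and the pairs $\{i,j\}$ with $j\in J_i$. By independence, the term factorises over the components of this graph. Hence $\rho^c([q])$ is the sum of those terms for $S=[q]$ whose graph is connected.

Consider such a term, and suppose that $([q],D)$ has $c$ components. Take a spanning forest of $D$ and remove its leaves one at a time. Each removal contributes a coincidence of conditional probability $O(1/L)$, so
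$$\mathbb E\prod_{\{i,j\}\in D}\delta_{ij}=O(L^{-(q-c)}).$$
Connectivity of the whole graph forces $\sum_i|J_i|\ge c-1$. The term is therefore $O(L^{1-q})$. ∎

Now let $F_1,\dots,F_t$ be arbitrary connected patterns, with repetitions allowed. For nonempty $B\subseteq[t]$ and connected $H$, let $a_B(H)$ be the number of tuples $(U_i)_{i\in B}$ of occurrences of the $F_i$ in $H$ whose union is $H$. This is nonzero for only finitely many isomorphism classes of $H$.

**Lemma 6.** We have
$$\kappa(X_{F_1},\dots,X_{F_t})=\sum_{\pi}\ \sum_{(H_B)_{B\in\pi}}\Bigl(\prod_{B\in\pi}a_B(H_B)\Bigr)\,\mu^c(H_B:B\in\pi),\tag{8}$$
where $\pi$ ranges over the partitions of $[t]$ and each $H_B$ over isomorphism classes of connected patterns. In particular, for large $n$ this cumulant is a rational function of $n$ over $\mathbb Q$, and
$$\kappa(X_{F_1},\dots,X_{F_t})=O\bigl(n^{1-\max_i\operatorname{ex}(F_i)}\bigr).\tag{9}$$

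*Proof.* Given a tuple of occurrences, split its union into connected components. These components are disjoint closed sets. Each occurrence lies in exactly one of them, which defines a partition $\pi$ of the indices.

Counting tuples in this way shows that each joint moment is given by the right side of (8) with $\mu$ in place of $\mu^c$. Expand $\mu$ into connected parts and group the blocks of $\pi$ accordingly. The result expresses each joint moment as a sum over partitions of products of expressions of the form (8). Uniqueness of connected parts proves (8).

The remaining claims follow from Lemma 5 and the monotonicity of the excess. ∎

As a check, take the trident $T$. Distinct tridents are disjoint, so $\operatorname{Var}X_T=\mathbb EX_T+\mu^c(T,T)$. Equal times, the shifts $a_{e,j}$ and the denominator contribute $-\frac1{13}$, $-\frac{36}{91}$ and $\frac{18}{49}$, respectively, to $\lim\mu^c(T,T)/n$. Adding $\frac17$ gives $\frac{24}{637}$, in agreement with [1].

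## 4. The Gaussian limits are nondegenerate

**Lemma 7.** Let $Y=\sum_Gc_GX_G$, where $G$ ranges over a finite nonempty family of pairwise non-isomorphic connected patterns of excess $0$, and every $c_G$ is a nonzero real number. Then $\liminf_n \operatorname{Var}(Y)/n>0$.

*Proof.* We construct two patterns that formula (6) cannot distinguish, but on which $Y$ takes different values.

Let $M$ be the largest number of events of a pattern in the family. Let $F$ be a member with the fewest events. Call an event *heavy* if it has more than $M$ descendants, itself included. No occurrence counted by $Y$ contains a heavy event.

Let $B$ be a complete binary tree of reticulations with $M+1$ levels, ranked level by level. Each level-one event takes two entries as inputs. Each event at level $i+1$ takes the hybrid outputs of two events at level $i$. All side outputs are leaves. Every level-one event is heavy.

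Assemble the following pieces, ranked in the order listed.

1. Take one copy of $B$ for each entry of $F$.
2. Take a copy of $F$. Identify each of its entries with a side output of a level-one event in the corresponding copy of $B$.
3. Take one more copy of $B$. Identify one of its entries with a leaf $\ell$ of the part already built.

Let $H$ be the result when $\ell$ is an unused side output of a level-one event of the first copy of $B$. Let $H'$ be the result when $\ell$ is a leaf of the copy of $F$.

Both patterns are connected and have excess $0$, by (2). They have the same sequence $(d_i)$. In both, every event that has an entry as an input is heavy.

*Claim 1: $Y(H)-Y(H')=c_F$.* Every edge between two different pieces has a heavy endpoint. So each occurrence counted by $Y$ lies in a single piece. Those inside copies of $B$ avoid level one, and are the same in $H$ and $H'$. By minimality of $F$, the only candidate inside the copy of $F$ is the whole copy. That copy is closed in $H$ and is not closed in $H'$.

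*Claim 2: in any network, if an occurrence $U$ counted by $Y$ meets an occurrence $V$ of $H$ or $H'$, then $U\subseteq V$.* Otherwise, since $U$ is connected, it contains adjacent events $e\in V$ and $f\notin V$. As $V$ is closed, the lineage between them runs from $f$ to $e$. It is therefore an entry of $V$, so $e$ is heavy. This is a contradiction.

By Claim 2,
$$\mathbb E[YZ_H]=Y(H)\,\mathbb EZ_H+\sum_Gc_G\,\mathbb E\,\#\{(\text{embedding of }H,\ \text{disjoint occurrence of }G)\},$$
and the same identity holds for $H'$. By (6) and (7), the last sum is the same for $H$ and $H'$, and $\mathbb EZ_H=\mathbb EZ_{H'}$. Claim 1 now gives
$$\operatorname{Cov}(Y,\,Z_H-Z_{H'})=c_F\,\mathbb EZ_H.$$
The right side has absolute value $\Theta(n)$ by (3). On the other hand, $\operatorname{Var}(Z_H-Z_{H'})=O(n)$ by (9). The Cauchy–Schwarz inequality finishes the proof. ∎

## 5. Proofs of Theorem 2 and Corollary 3

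**Excess zero.** By Lemma 6, each covariance is a rational function of $n$ that is $O(n)$. So the covariance matrix is $n\Sigma+O(1)$ with $\Sigma$ rational. By Lemma 7, $\Sigma$ is positive definite.

The normalised variables in (a) have means tending to $0$, by (3). Their joint cumulants of order $t\ge3$ are $O(n^{1-t/2})$, by (9). Thus all their cumulants converge to those of $\mathcal N(0,\Sigma)$.

**Excess one.** Apply (8) to $G_{i_1},\dots,G_{i_t}$. By Lemma 5, each term with $|\pi|\ge2$, or with a pattern of excess at least $2$, is $O(1/n)$. Hence
$$\kappa(X_{G_{i_1}},\dots,X_{G_{i_t}})=\sum_{\operatorname{ex}(H)=1}a_{[t]}(H)\,\lambda(H)+O(1/n).\tag{10}$$

By (2), a connected closed set of excess $1$ contains either exactly one branching and no cycle, or exactly one cycle and no branching. A double edge counts as a cycle. Define its *core* to be the set of descendants of that branching, or of the events on that cycle.

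If several occurrences of excess $1$ have a connected union of excess $1$, they contain the same branching or cycle, so they have the same core. Conversely, occurrences with a common core have a connected union. By (3), connected unions of excess at least $2$ contribute $O(1/n)$ in expectation. Thus (10) is, up to $O(1/n)$, the expected number of tuples of occurrences of $G_{i_1},\dots,G_{i_t}$ with a common core.

For a set $C$ of events, let $y(C)\in\mathbb Z_{\ge0}^r$ list the numbers of occurrences of $G_1,\dots,G_r$ with core $C$. The event graph has maximum degree at most $5$. So the number of connected sets of bounded size containing a given event is bounded, and $y(C)$ lies in a finite set that does not depend on $n$.

For $y\ne0$, put $\nu_n(y)=\mathbb E\,\#\{C:y(C)=y\}$. We have shown that
$$\kappa(X_{G_{i_1}},\dots,X_{G_{i_t}})=\sum_y y_{i_1}\cdots y_{i_t}\,\nu_n(y)+O(1/n),$$
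and that both sides converge.

On a finite set, the indicator of a nonzero point agrees with a polynomial without constant term. So each $\nu_n(y)$ converges to some $\nu(y)\ge0$. The limiting cumulants are $\sum_y y_{i_1}\cdots y_{i_t}\nu(y)$, which are the cumulants of $\sum_y yP_y$.

**Joint convergence.** Consider a cumulant that involves at least one $X_{G_i}$ and at least one normalised $X_{F_i}$. By (9), it is $O(n^{-1/2})$. So all joint moments converge to those of independent Gaussian and compound Poisson vectors. This limit law has a finite moment generating function, so it is determined by its moments. This proves (a) and (b).

**Part (c).** Take $r=1$, and count sets of $j$ distinct occurrences with a common core. The argument above gives
$$\sum_y\binom yj\nu(y)=\beta_j.$$
Hence $\sum_y\nu(y)(u^y-1)=\sum_{j\ge1}\beta_j(u-1)^j$, which is the stated formula.

The limit is Poisson exactly when $\nu(y)=0$ for all $y\ge2$, that is, when $\beta_2=0$. Two occurrences of $G$ in a connected pattern of excess $1$ share their core, so their union is itself connected and of excess $1$. Since every $\lambda(H)$ is positive, the stated criterion follows.

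**Part (d).** By (3) and (9), both $\mathbb EX_F$ and $\mathbb EX_F^2$ are $\Theta(n^{1-\operatorname{ex}(F)})$. The claim follows from
$$\frac{(\mathbb EX_F)^2}{\mathbb EX_F^2}\le\mathbb P(X_F>0)\le\mathbb EX_F.\qquad∎$$

**Proof of Corollary 3.** The pattern $G_*$ has $(d_i)=(2,1,0)$ and excess $1$. It has four automorphisms: one may swap the first two entries together with their side outputs, and one may swap the outputs of the branching. Thus
$$\beta_1=\lambda(G_*)=\frac{2^3}{4\cdot7\cdot11\cdot12}=\frac1{462}.$$

Two distinct occurrences with the same core share the branching, and hence also the reticulation just above it. Their first events must then supply the two different inputs of that reticulation. In particular, $\beta_j=0$ for $j\ge3$.

The union of the two occurrences is the following pattern $H_*$. Two disjoint pairs of entries reticulate, the two hybrids reticulate, and the new hybrid branches. The two possible orders of the first two events give isomorphic patterns. The pattern $H_*$ has $(d_i)=(2,2,0,0)$, eight order-preserving automorphisms, and exactly two occurrences of $G_*$. So
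$$\beta_2=\lambda(H_*)=\frac{2^4}{8\cdot7\cdot14\cdot15\cdot16}=\frac1{11760}.$$
Finally, $\nu(2)=\beta_2$ and $\nu(1)=\beta_1-2\beta_2=43/21560$. ∎

## 6. Proof of Theorem 4

We follow the scheme that Janson [5] used for random recursive DAGs: a Yule phase, then a phase in which a supermartingale is nearly constant, then a differential equation. The differential equation for the present chain was found in [1].

By the backward construction [1, §6.1], the sequence $A_n=j,A_{n-1},\dots,A_1$ is a Markov chain. From $A_k=x$ it moves to $x+1$ and to $x-1$ with respective probabilities
$$u_k(x)=\frac{x(k-x)(k-x-1)}{k(k-1)^2},\qquad v_k(x)=\frac{x(x-1)^2}{k(k-1)^2},$$
and otherwise it stays at $x$. The derivation in [1] does not depend on the initial value. Since $(k-x)^2+(x-1)^2\le(k-1)^2$, we have
$$u_k(x)+v_k(x)\le x/k.\tag{11}$$

**Step 1: a supermartingale.** Put $M_k=kA_k/n$. Direct calculation gives
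$$M_{k-1}=M_k-D_k+\xi_k,\qquad D_k=\frac{A_k\bigl(1+(2k-3)A_k\bigr)}{nk(k-1)},$$
where the $\xi_k$ are martingale differences as $k$ decreases. Using $A_k\ge1$ and (11), we get
$$\Bigl(1-\frac1k\Bigr)\frac{2nM_k^2}{k^3}\le D_k\le\frac{2nM_k^2}{k^3},\qquad \mathbb E[\xi_k^2\mid A_k]\le\frac{M_k}n.\tag{12}$$

Thus $M$ is a nonnegative supermartingale started at $j$. In particular $\mathbb EM_k\le j$, and $M^*=\max_kM_k$ satisfies $\mathbb P(M^*>a)\le j/a$. By Doob's inequality, for every $l\le n$,
$$\mathbb E\max_{k\le l}\Bigl|\sum_{i=k+1}^l\xi_i\Bigr|^2\le\frac{4jl}n.\tag{13}$$
Set $K=\lfloor n^{2/3}\rfloor$ and $W_n=M_K$.

**Step 2: the law of $W_n$.** Fix $\varepsilon\in(0,1)$. For bounded $x$ and $k\ge\varepsilon n$, we have $u_k(x)=x/k+O(n^{-2})$ and $v_k(x)=O(n^{-3})$.

Use the time scale $\tau=\log(n/k)$. The probability of staying at $x$ throughout a fixed interval of length $h$ then tends to $e^{-xh}$, and downward jumps from bounded states have vanishing probability. So the chain converges on bounded time intervals to the rate-one Yule process $\mathcal Y$ started from $j$, which does not explode. Therefore
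$$M_{\lceil\varepsilon n\rceil}\xrightarrow{d}\varepsilon\,\mathcal Y\bigl(\log(1/\varepsilon)\bigr).$$
The variable $\mathcal Y(\log(1/\varepsilon))$ is a sum of $j$ independent geometric variables of mean $1/\varepsilon$. So the right side converges in law to $\mathrm{Gamma}(j,1)$ as $\varepsilon\to0$.

By (12),
$$|W_n-M_{\lceil\varepsilon n\rceil}|\le\frac{n(M^*)^2}{K^2}+\Bigl|\sum_{i=K+1}^{\lceil\varepsilon n\rceil}\xi_i\Bigr|.$$
The first term tends to $0$ in probability. By (13), the second has second moment at most $4j\varepsilon+o(1)$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves that $W_n\xrightarrow{d}\mathrm{Gamma}(j,1)$.

**Step 3: proof of (4).** The function
$$f(x)=\frac{W_nx^2}{x^2+nW_n}$$
satisfies $f'(x)=2nf(x)^2/x^3$ and $0\le f\le M^*$.

Fix $a,\delta>0$ and work on the event $\{M^*\le a\}$. For $\delta\sqrt n\le k\le K$, Taylor's formula and (12) give
$$f(k)-f(k-1)=\frac{2nf(k)^2}{k^3}+O\Bigl(\frac n{k^4}\Bigr),\qquad D_k=\frac{2nM_k^2}{k^3}+O\Bigl(\frac n{k^4}\Bigr),$$
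with constants depending only on $a$ and $\delta$. These errors sum to $O(n^{-1/2})$. Also $|M_K-f(K)|\le a^2n/K^2=o(1)$. Using (13) with $l=K$, we obtain, uniformly in this range of $k$,
$$|M_k-f(k)|\le o_{\mathbb P}(1)+\sum_{i=k+1}^K\frac{4an}{i^3}\,|M_i-f(i)|.$$
The coefficients sum to at most $2a/\delta^2$. The discrete Gronwall inequality therefore gives $M_k-f(k)=o_{\mathbb P}(1)$ uniformly. Multiplying by $n/k\le\sqrt n/\delta$ shows that $A_k-nf(k)/k=o_{\mathbb P}(\sqrt n)$ uniformly in this range.

For $k<\delta\sqrt n$, both $A_k$ and $nf(k)/k$ lie in $[0,k]$. For $k>K$, both are at most $an/K=o(\sqrt n)$. Letting $\delta\to0$ and $a\to\infty$ proves (4).

**Step 4: the embedded process.** Let $S_k$ be the number of jumps made in going from $A_n$ to $A_k$. Its compensator is $\sum_{i>k}(u_i+v_i)(A_i)$. By (11),
$$\mathbb E\,(u_i+v_i)(A_i)\le\min(1,\,jn/i^2).$$
The sum of these bounds is $O(\sqrt n)$. By Doob's inequality, $S_k$ therefore differs from its compensator by $O_{\mathbb P}(n^{1/4})$, uniformly in $k$. The indices outside $[\delta\sqrt n,\sqrt n/\delta]$ contribute $O(\delta\sqrt n)$ to the expected compensator.

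For $i=t\sqrt n$ inside this interval, (4) gives, uniformly,
$$(u_i+v_i)(A_i)=r(t)\bigl((1-r(t))^2+r(t)^2\bigr)+o_{\mathbb P}(1),\qquad r(t)=\frac{W_n}{t^2+W_n}.$$
Take Riemann sums and let $\delta\to0$, using $r(t)\le\min(1,W_n/t^2)$. This gives, uniformly in $k$,
$$\frac{S_k}{\sqrt n}=\int_{k/\sqrt n}^\infty r(t)\bigl((1-r(t))^2+r(t)^2\bigr)\,dt+o_{\mathbb P}(1).$$

Substitute $t=\sqrt{W_n}\cot\theta$, so that $r=\sin^2\theta$. Define $\theta_k\in(0,\pi/2)$ by $k=\sqrt{nW_n}\cot\theta_k$. The integral becomes $\sqrt{W_n}\int_0^{\theta_k}(\cos^4\theta+\sin^4\theta)\,d\theta$. Together with (4), this yields
$$(S_k,A_k)=\sqrt{nW_n}\,\Bigl(\frac{12\theta_k+\sin4\theta_k}{16},\ \frac{\sin2\theta_k}2\Bigr)+o_{\mathbb P}(\sqrt n),\tag{14}$$
uniformly in $k$.

Since $W>0$ almost surely, $\theta_1\to\pi/2$ in probability. Hence
$$J_n=S_1=\frac{3\pi}8\sqrt{nW_n}+o_{\mathbb P}(\sqrt n).$$
The map $\theta\mapsto12\theta+\sin4\theta$ has derivative at least $8$, so $\psi$ is well defined and uniformly continuous. Finally, $\tilde A_{S_k}=A_k$, and $S_k$ takes every value in $\{0,\dots,J_n\}$. Dividing (14) by $J_n$ completes the proof. ∎
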